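\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\newcommand{\pup}{p^\uparrow}
\newcommand{\as}{\alpha_s}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}

\title{$A_N$ in inclusive lepton-proton collisions:\\ the Sivers effect to all orders at threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Sivers contribution to the transverse single spin asymmetry $A_N$ in $\ell\,\pup\to h\,X$ has so far been known to next-to-leading order. Its threshold logarithms are resummed here to all orders, at next-to-leading logarithmic accuracy. The Sudakov factor is that of the unpolarized cross section, and the remaining single logarithms sum into one explicit integral. They amount to taking the first moment of the SIDIS Sivers function at a calculable soft scale. The one-loop soft function and the three leading logarithms at order $\as^2$ are also obtained.
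\end{abstract}

\section{Introduction and Formalism}

We derive an all-order expression, near partonic threshold, for the Sivers part of the single spin asymmetry (SSA) in $\ell\,\pup\to h\,X$, with a large $P_T$ hadron and an undetected final lepton. In Ref.~\cite{source} this SSA was estimated at lowest order from Sivers and Collins functions fitted to semi-inclusive deep inelastic scattering (SIDIS). That estimate assumes transverse momentum dependent (TMD) factorization for a process with only one large scale. Quasi-real photon exchange was added in Ref.~\cite{DFM}.

In collinear twist-3 factorization the leading order (LO) was obtained in Refs.~\cite{LO}. The next-to-leading order (NLO) is known for the unpolarized cross section~\cite{HSV} and, from Rein, Schlegel, Tollk\"uhn and Vogelsang~\cite{RSTV1,RSTV2}, for the Sivers-type terms. This is the highest accuracy reached so far. Ref.~\cite{RSTV1} observed that the leading one-loop threshold logarithm is spin independent, while the next one has a different colour structure.

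Resummations exist for two-scale SSAs~\cite{KXY} and for the large-$x$ matching of TMDs~\cite{dRPSV}, and the matching of the Sivers TMD is now known at two loops~\cite{CJLV}. To our knowledge, no threshold resummation has been given for a single-inclusive twist-3 cross section. The difficulty is that the Qiu-Sterman function~\cite{QS} does not evolve autonomously, even at large $x$.

As in Ref.~\cite{source}, the proton moves along $+Z$ in the proton-lepton {\it c.m.} frame, $\uparrow$ is along $+Y$, $\bm P_T$ is along $+X$, and
\begin{equation}
A_N=\frac{d\sigma^\uparrow-d\sigma^\downarrow}{2\,d\sigma^{\rm unp}}\,,\qquad d\sigma\equiv\frac{E_h\,d\sigma}{d^3\bm P_h}\,.
\end{equation}
Let $s=(p+\ell)^2$, $t=(p-P_h)^2$, $u=(\ell-P_h)^2$. The fragmenting quark has momentum $p'=P_h/z$ and transverse momentum $p_T=P_T/z$. We define
\begin{equation}
v=1+\frac{t}{zs}\,,\quad x_0=\frac{1-v}{v}\,\frac ut\,,\quad Q^2=\frac{p_T^2}{v}\,,\quad
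B_q=\frac{2\alpha_{\rm em}^2e_q^2}{-su}\,\frac{1+v^2}{(1-v)^3}\,.
\end{equation}
The channels that are present at LO read~\cite{HSV,RSTV1}
\begin{align}
d\sigma^{\rm unp}&=\sum_q\int dv\,B_q\,D_{h/q}(z)\int_{x_0}^1\frac{dw}{w}\,C_U(w)\,f_{q/p}(x)\,,\label{unp}\\
\frac{d\sigma^\uparrow-d\sigma^\downarrow}{2}&=\sum_q\int dv\,B_q\,D_{h/q}(z)\,\frac{2}{p_T}\int_{x_0}^1\frac{dw}{w}\int_0^1 d\zeta\,C_T(w,\zeta)\,T_q(x,\zeta x)\,,\label{pol}
\end{align}
with $x=x_0/w$ and $u/(t+u)<v<1+t/s$. The dependence on $v$, $Q$ and the $\overline{\rm MS}$ scale $\mu$ is understood. The symmetric function $T_q(x_1,x_2)$ is the quark-gluon-quark correlator, with gluon momentum fraction $x_1-x_2$. We normalize it through its relation to the SIDIS Sivers function~\cite{BMPij}:
\begin{equation}
T_q(x,x)=\int d^2\bm k_\perp\,\frac{k_\perp}{4}\,\Delta^N\!f_{q/\pup}(x,k_\perp)=-Mf_{1T}^{\perp(1)q}(x)\,.\label{siv}
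\end{equation}
At LO $C_U=\delta(1-w)$, and $C_T$ produces $(1-x\,d/dx)\,T_q(x,x)$ at $x=x_0$.

The singularity at $w=\zeta=1$ is measured by the moments
\begin{equation}
\tilde C_U(N)=\int_0^1\!dw\,w^{N-1}C_U\,,\qquad
\tilde C_T(N,\kappa)=\int_0^1\!dw\,w^{N-1}\!\int_0^1\!d\zeta\,\zeta^{\kappa N}C_T\,,
\end{equation}
for $N\to\infty$ at fixed $v$, $Q$ and $\kappa>0$. At LO they equal $1$ and $N+1$. In other words, we compute the response to
\begin{equation}
T_q(x,\zeta x)=x^{-N}\varphi(r)\,,\qquad r=-N\ln\zeta\,,
\end{equation}
for the profiles $\varphi(r)=e^{-\kappa r}$.

We rely on two standard factorization properties, which we do not prove. One is collinear factorization, Eqs.~(\ref{unp}) and (\ref{pol}), verified through NLO in Refs.~\cite{HSV,RSTV1,RSTV2}. The other is the eikonal decoupling of soft gluons from the quark form factor, on which threshold resummation is based~\cite{thr}. They lead to the following structure.

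\begin{itemize}
\item Let $\ell'=\ell+x_0p-p'$ be the Born momentum of the final lepton and $K$ that of the soft radiation. The proton supplies $xp+k_\perp$, where from now on $\perp$ means transverse to $p$ and $p'$. The lepton mass shell gives $1-w\simeq\ell'\cdot(K-k_\perp)/(x_0\,p\cdot\ell')$, so that
\begin{equation}
w^N\simeq e^{-Y\cdot(K-k_\perp)},\quad Y^\mu=\frac{N\ell'^\mu}{x_0\,p\cdot\ell'}\,,\quad
\bm Y_\perp^2=2Y^+Y^-=\frac{4N^2}{p_T^2}\,.\label{Y}
\end{equation}
Here $p$ and $p'$ define the plus and minus directions, and $Y\cdot k_\perp=2Nk_X/p_T$.

\item An energetic unobserved parton is exponentially suppressed unless it is parallel to $\ell'$. That configuration, which includes quasi-real photon exchange, has no $1/(1-w)$ singularity at leading twist and is down by a power of $N$. The weight $\zeta^{\kappa N}$ makes the gluon from the proton soft as well. Up to relative corrections $1/N$, all these gluons couple eikonally. Hard loops give the squared form factor $H(Q,\mu)$, and collinear loops are scaleless.

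\item A twist-3 term costs one power of a transverse momentum or field. This is divided by $p_T/N$ if it comes from the eikonal factors or from Eq.~(\ref{Y}), and by $p_T$ otherwise. At leading power in $N$, therefore,
\begin{equation}
\tilde C_U=H\,S_U\,,\qquad \tilde C_T=N\,H\,S_T[\varphi]\,,\label{fact}
\end{equation}
with the same $H$. The weight $e^{-Y\cdot K}$ translates the conjugate amplitude by $y=-iY$. Hence $S_U$ and $(2N/p_T)S_T$ are the twist-2 and twist-3 coefficients in the collinear expansion of
\begin{equation}
\bar q(y)\,\gamma^+\,U^\dagger(y)\,U(0)\,q(0)\,,\label{op}
\end{equation}
where $U(y)$ is the Wilson line from $y$ to future infinity along $p'$ and the incoming quark is eikonal. At LO, expanding $e^{Y\cdot k_\perp}$ and using Eq.~(\ref{siv}), $S_U=1$ and $S_T=\varphi(0)$.

\item Eikonal factors are invariant under rescalings of $p$ and $p'$, and $Y^2=0$. So the soft functions depend on the incoming gluon momentum $k_g$ only through $k_g\cdot Y=r$, and contain the single scale $|\bm Y_\perp|$. We set
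\begin{equation}
\mu_s=p_T/\bar N\,,\qquad \bar N=Ne^{\gamma_E}\,,\qquad L=\ln(\mu^2/\mu_s^2)\,.
\end{equation}
\end{itemize}

\section{Results}

Our main result is that, up to terms suppressed by a power of $N$,
\begin{equation}
\frac{\tilde C_T(N,\kappa)}{N\,\tilde C_U(N)}=R(\kappa,\tau)+\frac{\as N_c}{2\pi}\,c(\kappa)+O(\as^{n+1}L^n)\,,\qquad n\ge1\,,\label{main}
\end{equation}
where all the terms $\as^nL^n$ are contained in
\begin{equation}
R(\kappa,\tau)=\int_{-\infty}^{\infty}\frac{d\nu}{2\pi}\;
\frac{1+2\kappa-2\sqrt{\kappa(1+\kappa)}\,\cos\nu\Lambda}{\nu^2+1/4}\;e^{\tau E(\nu)}\,.\label{R}
\end{equation}
Here $\Lambda=\ln(1+1/\kappa)$ and, with $\beta_0=\frac{11}{3}N_c-\frac23n_f$ and $\psi$ the digamma function,
\begin{gather}
\tau=\frac{N_c}{\beta_0}\ln\frac{\as(\mu_s)}{\as(\mu)}\,,\qquad
E(\nu)=\psi(\tfrac32+i\nu)+\psi(\tfrac32-i\nu)-2\psi(1)\,,\label{E}\\
c(\kappa)={\rm Li}_2(-\kappa)+(1+\kappa+\ln\kappa)\ln(1+\kappa)-\kappa\ln\kappa\,.\label{c}
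\end{gather}
The integral converges for $\tau<1/2$, that is for $\as(\mu_s)/\as(\mu)<e^{3/2}$ when $n_f=3$. No large-$N_c$ limit is taken. The factor $\tilde C_U$ is given in Eq.~(\ref{CU}).

We first compute the soft functions at one loop, then derive their evolution equation, and finally solve it.

\medskip\noindent
$\bullet$ One-loop soft functions

We work in $4-2\epsilon$ dimensions and in the gauge $A^-=0$, where the incoming quark does not couple to soft gluons. The gluon field of the proton is treated as a background, as in Ref.~\cite{STV}. To twist-3 accuracy it can be chosen as $A^+=\bm x_\perp\cdot\bm F(x^-)$, $A_\perp=0$, so it vanishes on the line $U(0)$.

Write $x^-=\xi y^-$ and $\bar\xi=1-\xi$. The lines $U(0)$ and $U^\dagger(y)$ then cover $\xi\in(0,i\infty)$ and $\xi\in(1,1+i\infty)$. A gluon entering the amplitude has a field proportional to $e^{-\xi r}$, and one entering its conjugate has $e^{-\bar\xi r}$. The background is thus proportional to
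\begin{equation}
\chi(\xi)=\int_0^\infty\! dr\,\varphi(r)\big(e^{-\xi r}+e^{-\bar\xi r}\big)\,,\qquad
\varphi(0)=\int_{\frac12-i\infty}^{\frac12+i\infty}\frac{d\xi}{2\pi i}\,\chi(\xi)\,.\label{chi}
\end{equation}

The LO term is the sum of $\bm y_\perp\cdot\nabla\bar q$ and of one field insertion on $U^\dagger(y)$. By parity and time reversal it changes sign for past-pointing lines~\cite{BMPij}. It therefore equals half the insertion on an infinite line. Since the LO term is $\varphi(0)$, an insertion on the part of $U^\dagger(y)$ beyond $\xi$ contributes to $S_T$ the amount
\begin{equation}
\Pi(\xi)=\frac1{i\pi}\int_\xi^{i\infty}d\xi'\,\chi(\xi')=1+\frac i\pi\ln\frac{\xi+\kappa}{\bar\xi+\kappa}\,.\label{Pi}
\end{equation}
The last form holds for $\varphi=e^{-\kappa r}$, which we now adopt.

Virtual corrections are scaleless. A real gluon with minus momentum $\omega$ joins the point $\xi=\lambda$ on $U(0)$ to $\xi=\lambda'$ on $U^\dagger(y)$. Its transverse components obey a Schr\"odinger equation with mass $\omega$, as in the theory of medium-induced radiation~\cite{Zak}, and its plus component is fixed by the Gauss constraint. The cut propagator of the plus components is
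\begin{equation}
\int_0^\infty\!\frac{d\omega}{4\pi\omega^3}\,e^{-i\omega y^+}\,\nabla\!\cdot\!\nabla' G\,\Big|_{\bm x=0,\,\bm x'=\bm y_\perp},\qquad
G_0=\Big(\frac{\omega}{2\pi i\Delta}\Big)^{1-\epsilon}e^{i\omega(\bm x'-\bm x)^2/2\Delta}\,,
\end{equation}
where $\Delta=\theta y^-$ and $\theta=\lambda'-\lambda$. To first order in a linear potential, $G$ is $G_0$ times the adjoint Wilson line along the straight path $(1-\beta)\bm x+\beta\bm x'$, with $\beta=(\xi-\lambda)/\theta$. Using Eq.~(\ref{Y}), the two integrals needed are
\begin{equation}
g^2\mu^{2\epsilon}(y^-)^2\!\int_0^\infty\!\frac{d\omega}{4\pi\omega^3}\,e^{-i\omega y^+}G_0
\Big\{\frac{i\omega}{\Delta},\ \frac{\omega^2\bm y_\perp^2}{\Delta^2}\Big\}
=\cN j(\theta)\Big\{1,\ \frac{2\epsilon}{\theta-1}\Big\}\,,\label{om}
\end{equation}
where, after the $\overline{\rm MS}$ rescaling of $\mu$,
\begin{equation}
j(\theta)=\frac{(\theta-1)^\epsilon}{\theta^2}\,,\qquad \cN=\frac{\as}{2\pi}\,\Gamma(-\epsilon)\,e^{\epsilon(L-\gamma_E)}\,.
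\end{equation}
The branch point is passed with ${\rm Re}\,\theta=1+0$. Since
$\nabla\!\cdot\!\nabla'G_0=[\omega^2\bm y_\perp^2/\Delta^2-2(1-\epsilon)i\omega/\Delta]\,G_0$,
the exchange of a free gluon gives $2\cN(\theta j)'\,d\lambda\,d\lambda'$.

There are three terms in $S_T$, which we list in units of $\cN\,d\lambda\,d\lambda'$:
$i)$ the LO structure dressed by a free gluon gives $2C_F(\theta j)'$, as in $S_U$;
$ii)$ an insertion beyond the vertex $\lambda'$ has colour factor $C_F-N_c/2$ instead of $C_F$, which adds $-N_c(\theta j)'\,\Pi(\lambda')$;
$iii)$ an insertion on the gluon, with either both gradients or only one acting on $G_0$, adds
\begin{equation}
\frac{N_c}{2}\int_\lambda^{\lambda'}\!d\xi\,\big[2\beta(\theta j)'+(1-2\beta)j\big]\,\Pi'(\xi)
=\frac{N_c}{2}\int_\lambda^{\lambda'}\!d\xi\,\big[j+2(\xi-\lambda)j'\big]\,\Pi'(\xi)\,.
\end{equation}
After an integration by parts, the sum of $ii)$ and $iii)$ is a total derivative:
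\begin{equation}
-\frac{N_c}{2}\Big\{j\,[\Pi(\lambda)+\Pi(\lambda')]+2j'\!\int_\lambda^{\lambda'}\!\!d\xi\,\Pi\Big\}
=-\frac{N_c}{2}\,(\partial_{\lambda'}-\partial_\lambda)\Big[\,j\int_\lambda^{\lambda'}\!\!d\xi\,\Pi\Big]\,.
\end{equation}
Term $i)$ has the same form, with $-N_c\Pi/2$ replaced by $C_F$.

An adiabatic damping of the lines depends on $\lambda+\lambda'$ and commutes with this derivative. Only the boundaries $\lambda=0$ and $\lambda'=1$ survive. Hence $S_U^{(1)}=\cN C_F\,\mathcal L[1]$ and $S_T^{(1)}=S_U^{(1)}-\frac12\cN N_c\,\mathcal L[\Pi]$, with
\begin{equation}
\mathcal L[\Pi]=\int_1^{1+i\infty}\!\!d\theta\,j(\theta)\int_0^\theta\! d\xi\,\Pi(\xi)
+\int_1^{1-i\infty}\!\!d\theta\,j(\theta)\int_0^\theta\! d\xi\,\Pi(1-\xi)\,.
\end{equation}
For $-1<\epsilon<0$ both contours can be rotated to the real axis. By Eq.~(\ref{Pi}), $\Pi(\xi+i0)+\Pi(1-\xi+i0)$ equals 2 for $0<\xi<1+\kappa$ and vanishes for $\xi>1+\kappa$. Thus $\mathcal L[1]=2\Gamma(1+\epsilon)\Gamma(-\epsilon)$ and
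\begin{equation}
\tfrac12\mathcal L[\Pi]=\int_1^\infty\! d\theta\,\frac{(\theta-1)^\epsilon}{\theta^2}\min(\theta,1+\kappa)
=1+\ln(1+\kappa)+\epsilon\,c(\kappa)+O(\epsilon^2)\,,
\end{equation}
with $c(\kappa)$ as in Eq.~(\ref{c}). Subtracting the poles,
\begin{align}
S_U&=1+\frac{\as C_F}{4\pi}\,(2L^2+\pi^2)\,,\label{SU}\\
\frac{S_T}{S_U}&=1+\frac{\as N_c}{2\pi}\Big\{[1+\ln(1+\kappa)]\,L+c(\kappa)\Big\}\,.\label{ST}
\end{align}

The one-loop form factor~\cite{HSV} gives $H=1+\frac{\as C_F}{2\pi}(\frac{\pi^2}{6}-8)$ at $\mu=Q$. At this scale the usual twist-2 exponentiation~\cite{thr} of Eq.~(\ref{SU}) reads, at next-to-leading logarithmic (NLL) accuracy,
\begin{equation}
\tilde C_U=\Big[1+\frac{\as C_F}{2\pi}\Big(\frac{2\pi^2}{3}-8\Big)\Big]
\exp\Big\{\int_{\mu_s^2}^{Q^2}\frac{d\bar\mu^2}{\bar\mu^2}\,\gamma_{\rm c}\big(\as(\bar\mu)\big)\ln\frac{\bar\mu^2}{\mu_s^2}\Big\}\,,\label{CU}
\end{equation}
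where $\gamma_{\rm c}=\frac{\as C_F}{\pi}\big\{1+\frac{\as}{2\pi}\big[N_c(\frac{67}{18}-\frac{\pi^2}{6})-\frac59n_f\big]\big\}$.

\medskip\noindent
$\bullet$ Evolution at large $N$

The light-ray operators $\bar q(y_1)F(y_2)q(y_3)$ evolve as $\mu\,d/d\mu=-(\as/2\pi)\,\mathbb H$, where (Eqs.~(35)--(38) of Ref.~\cite{BMP})
\begin{gather}
\mathbb H=N_c\big(\widehat{\mathcal H}_{12}+\widehat{\mathcal H}_{23}\big)-\frac1{N_c}\widehat{\mathcal H}_{13}-3C_F+\dots\,,\\
\widehat{\mathcal H}_{ik}\,O=\int_0^1\frac{d\alpha}{\alpha}\Big[2O(y_i,y_k)-\bar\alpha^{n_i}O(\bar\alpha y_i+\alpha y_k,y_k)-\bar\alpha^{n_k}O(y_i,\bar\alpha y_k+\alpha y_i)\Big]\,.
\end{gather}
Here $\bar\alpha=1-\alpha$, $n_1=n_3=1$ and $n_2=2$. The dots stand for kernels that displace at least one quark field and have no $1/\alpha$ singularity.

In our case $(y_1,y_2,y_3)=(1,\xi,0)\,y^-$, and the dependence on the gluon position is $\chi(\xi)$. Since $x_0p^+y^-=-iN$, moving a quark field inwards by $\delta\,y^-$ costs a factor $e^{-N\delta}$. The omitted kernels are therefore $O(1/N)$, as is the mixing with three-gluon operators, which needs a soft quark. In $\widehat{\mathcal H}_{12}$ the quark term gives
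\begin{equation}
\int_0^1\frac{d\alpha}{\alpha}\big(1-\bar\alpha\,e^{-\alpha N\bar\xi}\big)=\ln(\bar N\bar\xi)+O(1/N)\,.
\end{equation}
Likewise the quark term in $\widehat{\mathcal H}_{23}$ gives $\ln(\bar N\xi)$, and $\widehat{\mathcal H}_{13}$ gives $2\ln\bar N$. Hence $\mathbb H=C_F(4\ln\bar N-3)+N_c\,\cK$, with
\begin{equation}
\cK\chi(\xi)=\ln(\xi\bar\xi)\,\chi(\xi)+\int_0^1\frac{d\alpha}{\alpha}\Big[2\chi(\xi)-\bar\alpha^2\chi(\bar\alpha\xi)-\bar\alpha^2\chi(1-\bar\alpha\bar\xi)\Big]\,.\label{K}
\end{equation}

The $C_F$ term is the large-$N$ anomalous dimension of $f_{q/p}$. So the ratio $\varphi_\mu$ of the Mellin moments of $T_q(x,\zeta x)$ and $f_{q/p}(x)$ evolves with $N_c\cK$ alone, acting through Eq.~(\ref{chi}):
\begin{equation}
\varphi_{\mu_s}=e^{\tau\cK}\varphi_\mu\,,\qquad \tau=\frac{N_c}{2\pi}\int_{\mu_s}^{\mu}\frac{d\bar\mu}{\bar\mu}\,\as(\bar\mu)\,.\label{ev}
\end{equation}
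With one-loop running this is the $\tau$ of Eq.~(\ref{E}).

Both cross sections are independent of $\mu$. They share $H$ and $D_{h/q}$, whose evolution at large $N$ is multiplicative. Therefore $S_T[\varphi_\mu]/S_U$ is independent of $\mu$, and we may evaluate it at $\mu=\mu_s$. There it equals $\varphi_{\mu_s}(0)$, up to corrections in $\as(\mu_s)$ that contain no large logarithm.

Higher-loop kernels cannot add a term in $\ln N$ to $\cK$. Indeed, the same kernel governs the $\mu$ dependence of $S_T/S_U$. It could then depend on $N$ only through $p_T/\bar N$, whereas an evolution kernel does not depend on $p_T$. Higher loops thus contribute at most $\as^{n+1}L^n$. Together with Eq.~(\ref{ST}), this gives Eq.~(\ref{main}) with
\begin{equation}
R(\kappa,\tau)=\int_{\frac12-i\infty}^{\frac12+i\infty}\frac{d\xi}{2\pi i}\;e^{\tau\cK}\Big[\frac1{\xi+\kappa}+\frac1{\bar\xi+\kappa}\Big]\,.\label{Rdef}
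\end{equation}

\medskip\noindent
$\bullet$ Exact solution

Let $\eta=\xi/\bar\xi$ and $\chi_a=\xi^{-a}\bar\xi^{\,a-3}=\eta^{-a}(1+\eta)^3$, with $0<{\rm Re}\,a<3$. The substitution $\bar\alpha=b(1+\eta)/(1+b\eta)$ gives
\begin{align}
\int_0^1\frac{d\alpha}{\alpha}\big[\chi_a(\xi)-\bar\alpha^2\chi_a(\bar\alpha\xi)\big]
&=\chi_a(\xi)\int_0^1\frac{db}{1-b}\Big[\frac{1+\eta}{1+b\eta}-b^{2-a}\Big]\nonumber\\
&=\chi_a(\xi)\,\big[\psi(3-a)-\psi(1)-\ln\bar\xi\,\big]\,.
\end{align}
The other half of the integral in Eq.~(\ref{K}) follows from $\xi\leftrightarrow\bar\xi$, $a\leftrightarrow3-a$. The logarithms cancel, and
\begin{equation}
\cK\chi_a=\big[\psi(a)+\psi(3-a)-2\psi(1)\big]\,\chi_a\,.\label{eig}
\end{equation}
For $a=\frac32+i\nu$ the eigenvalue is $E(\nu)$. This function is known from the large-spin spectrum of local twist-3 operators and as the energy of a gluonic flux-tube excitation~\cite{spec}. What we need in addition is the weight of each mode in $A_N$.

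With $\rho=\kappa/(1+\kappa)=e^{-\Lambda}$, partial fractions give
\begin{equation}
m(a)\equiv\int_0^\infty\frac{d\eta\;\eta^{a-1}}{(1+\eta)^3(\xi+\kappa)}
=\frac{\pi}{\sin\pi a}\Big[(1+\kappa)(\rho^{a-1}-1)+a-1\Big]\,.
\end{equation}
The term $1/(\bar\xi+\kappa)$ gives $m(3-a)$. Mellin inversion along $a=\frac32+i\nu$ yields
\begin{equation}
\frac1{\xi+\kappa}+\frac1{\bar\xi+\kappa}=\int\frac{d\nu}{2\pi}\,\frac{\pi}{\cosh\pi\nu}
\Big[1+2\kappa-2\sqrt{\kappa(1+\kappa)}\cos\nu\Lambda\Big]\chi_a(\xi)\,.\label{exp}
\end{equation}
Finally, Cauchy's beta integral gives
\begin{equation}
\int_{\frac12-i\infty}^{\frac12+i\infty}\frac{d\xi}{2\pi i}\,\chi_a(\xi)=\frac{1}{\Gamma(a)\Gamma(3-a)}=\frac{\cosh\pi\nu}{\pi(\nu^2+1/4)}\,.\label{beta}
\end{equation}
Inserting Eqs.~(\ref{eig}), (\ref{exp}) and (\ref{beta}) in Eq.~(\ref{Rdef}), we obtain Eq.~(\ref{R}).

It remains to justify the exchange of the $\xi$ and $\nu$ integrals. On ${\rm Re}\,\xi=\frac12$ one has $|\chi_a|/\cosh\pi\nu\le2|\xi|^{-3}e^{-|\nu|/|\xi|}$, while $e^{\tau E}=O(|\nu|^{2\tau})$ at large $|\nu|$. The double integral is thus absolutely convergent for $\tau<1/2$.

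\medskip\noindent
$\bullet$ Fixed-order expansion and checks

Write $R=\sum_nR_n\tau^n/n!$. Then $R_n=(1+2\kappa)I_n(0)-2\sqrt{\kappa(1+\kappa)}\,I_n(\Lambda)$, where $I_0(\Lambda)=e^{-|\Lambda|/2}$ and the integral representation of $\psi$ gives
\begin{equation}
I_{n+1}(\Lambda)=\int_0^\infty\! db\;\frac{2e^{-b}I_n(\Lambda)-e^{-3b/2}\,[I_n(\Lambda+b)+I_n(\Lambda-b)]}{1-e^{-b}}\,.
\end{equation}
With $l=\ln(1+\kappa)$ one finds $R_0=1$ and
\begin{equation}
R_1=2+2l\,,\qquad R_2=6+8l+3l^2-2\,{\rm Li}_2(-\kappa)+2(\kappa-l)\Lambda\,.
\end{equation}
In terms of $a_s=\as(\mu)/4\pi$,
\begin{equation}
\frac{\tilde C_T}{N\tilde C_U}=1+a_sN_c\,(R_1L+2c)+a_s^2\,\frac{N_c}{2}\,(N_cR_2+\beta_0R_1)\,L^2+O(a_s^2L)\,.\label{nnlo}
\end{equation}
With Eq.~(\ref{CU}) this predicts the terms $\as^2L^4$, $\as^2L^3$ and $\as^2L^2$ of the two-loop coefficient. Eq.~(\ref{main}) fixes the three leading logarithms at every higher order too.

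The logarithm in Eq.~(\ref{ST}) was computed without using any evolution kernel, and it agrees with $R_1$. Both agree with the diagonal evolution equation, Eq.~(43) of Ref.~\cite{BMP}, including its contact term $-N_cT_q(x,x)$. At large $N$ that equation reads
\begin{equation}
(\cK\varphi)(0)=2\varphi(0)+2\int_0^\infty\frac{dr}{r}\,e^{-r}\,[\varphi(0)-\varphi(r)]\,,\label{diag}
\end{equation}
which is $2+2l$ for $\varphi=e^{-\kappa r}$.

Moreover, the double logarithm in Eq.~(\ref{SU}) corresponds to $\frac{\as}{2\pi}\,8C_F\,[\ln(1-w)/(1-w)]_+$, as in Eq.~(10) of Ref.~\cite{RSTV1}. The $N_c$ term in Eq.~(\ref{ST}) accounts for the different colour structure of the single logarithm noted there. We have not compared the constant $c(\kappa)$ with the full expressions of Ref.~\cite{RSTV2}.

\medskip\noindent
$\bullet$ Consequences for $A_N$

Let $\tilde f_q$ and $\tilde f_{1T}^{\perp(1)q}$ be the Mellin moments of $f_{q/p}$ and $f_{1T}^{\perp(1)q}$. By Eqs.~(\ref{siv}) and (\ref{ev}), the resummed NLL terms give
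\begin{equation}
A_N^{\rm Sivers}=\frac{\displaystyle\sum_q\int dv\int dN\;W_q\,
\Big[-\frac{2NM}{p_T}\,\frac{\tilde f_{1T}^{\perp(1)q}(N,\mu_s)}{\tilde f_q(N,\mu_s)}\Big]}
{\displaystyle\sum_q\int dv\int dN\;W_q}\,,\qquad \mu_s=\frac{P_T}{z\bar N}\,,\label{AN}
\end{equation}
where $W_q=B_q\,D_{h/q}(z,Q)\,x_0^{-N}\,\tilde C_U(N)\,\tilde f_q(N,Q)$. The $N$ contour passes to the left of the Landau pole. We add four comments.

$i)$ Eq.~(\ref{AN}) supports the central assumption of Ref.~\cite{source} in a precise form. Through NLL, the only spin-dependent input at threshold is the first moment of the SIDIS Sivers function, provided it is taken at $\mu_s$. At a scale of order $P_T$ the off-diagonal correlator is needed as well, and Eq.~(\ref{R}) gives its effect.

$ii)$ The normalization differs from that of the TMD ansatz. In Ref.~\cite{source} the intrinsic momentum is transverse to $p$ and $\ell$, rather than to $p$ and $p'$. This gives $Y\cdot k_\perp=2N(1-v)k_X/p_T$, so the leading Sivers term is smaller by the factor $1-v$. The same factor was found at LO for final-state interactions in $pp$ collisions~\cite{GK}.

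$iii)$ The single logarithms do not exponentiate in the simple way. The common approximation that keeps only the contact term in Eq.~(\ref{diag}) gives $e^{2\tau}=1+2\tau+2\tau^2+\dots$. Even for a flat profile ($\kappa\to0$) the correct series is $1+2\tau+3\tau^2+\dots$. A smooth correlator is not flat, since symmetry implies
\begin{equation}
T_q(x,\zeta x)=T_q(x,x)-\tfrac12(1-\zeta)\,x\,\frac{d}{dx}T_q(x,x)+O\big((1-\zeta)^2\big)\,.
\end{equation}
The first two terms correspond to $\varphi=1+r/2$, or $\chi=(\chi_1+\chi_2)/2$. By Eq.~(\ref{eig}) this is an eigenfunction with eigenvalue 1. On this part of the correlator the resummed kernel is exactly
\begin{equation}
e^\tau=\big[\as(\mu_s)/\as(\mu)\big]^{N_c/\beta_0}\,.
\end{equation}
As a check, $(1-\frac12\partial_\kappa)R_n\to1$ as $\kappa\to0$ for $n=1,2$. The exponent is half that of the contact approximation, and equals the one known for $g_2$ at large $x$ and large $N_c$~\cite{ABH}. For $\as(\mu_s)=2\as(\mu)$ and $n_f=3$ the enhancement is $2^{1/3}\simeq1.26$, instead of $2^{2/3}\simeq1.59$. The curvature of $T_q$ across the diagonal requires the full Eq.~(\ref{R}).

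$iv)$ Only the leading singularity at $w=\zeta=1$ has been resummed. Hard incoming gluons, soft-fermion poles, the other correlators and quasi-real photons must be added from the NLO result~\cite{RSTV2}. As in that calculation, the Collins-type fragmentation term is not included. It is absent for narrow jets, where $D_{h/q}$ is replaced by a jet function~\cite{KRV} and the same coefficients apply. We have made no comparison with data. The expansion requires $\mu_s\gg\Lambda_{\rm QCD}$, which fails at the HERMES values $P_T\simeq1$ GeV, so its natural test is forward production at large $P_T$ at the Electron-Ion Collider.

\end{document}
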